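# A product formula for free idempotent generated semigroups, and a short proof that their subgroups need not be free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brittenham, Margolis and Meakin proved that $\mathbb Z\times\mathbb Z$ is a maximal subgroup of the free, and of the free regular, idempotent generated semigroup over some finite regular biordered set. We give a short proof that uses only the defining relations of these semigroups. A one-line identity shows that both constructions preserve the direct product of a rectangular band and a monoid. The $2\times2$ rectangular band $Q$ gives the group $\mathbb Z$, so $Q\times Q^1$ gives $\mathbb Z\times\mathbb Z$.

## 1. Introduction

Let $S$ be a semigroup with set of idempotents $E$. The *free idempotent generated semigroup* $\mathrm{IG}(S)$ has generators $[x]$, for $x\in E$, and the *basic relations*

$$[x][y]=[xy]\qquad\text{whenever }\{xy,yx\}\cap\{x,y\}\neq\varnothing .$$

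If $S$ is regular, the *free regular idempotent generated semigroup* $\mathrm{RIG}(S)$ is obtained by adding the *sandwich relations*

$$[x][y]=[x][s][y]\qquad\text{whenever }x,y,s\in E,\quad xsy=xy,\quad ysx=s .$$

These are the semigroups $IG(E)$ and $RIG(E)$ of [1], where $E$ is regarded as the biordered set of $S$.

A *band* is a semigroup of idempotents. It is a regular semigroup, and its biordered set is regular, since $s=yx$ always satisfies the sandwich conditions. A band is *rectangular* if it satisfies $xyx=x$. Let $Q$ be the rectangular band

$$\begin{matrix}e&f\\ h&g\end{matrix}$$

in which $xy$ is the entry in the row of $x$ and the column of $y$. Let $Q^1$ be $Q$ with an identity adjoined.

We prove the main theorem of [1] in the following form.

**Theorem A.** *There is a finite regular biordered set $E$ such that both $IG(E)$ and $RIG(E)$ have a maximal subgroup isomorphic to $\mathbb Z\times\mathbb Z$. One may take the biordered set of the band $Q\times Q^1$.*

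### Previous proofs

The original proof [1] refuted the conjecture, recorded in [8], that these maximal subgroups are always free. It uses Nambooripad's inductive groupoids [9] to identify the subgroups with fundamental groups of 2-complexes. It then obtains a torus from a semigroup with 73 elements.

Gray and Ruškuc [7] used Reidemeister–Schreier rewriting to derive a general presentation for the maximal subgroups, and showed that every group occurs. Dolinka and Ruškuc [4] deduced from that presentation that every finitely presented group arises from a finite band. Gould and Yang [5] realised every group without the presentation, using structural results of FitzGerald, Nambooripad and Easdown. Their biordered set is infinite when the group is infinite, so it does not give Theorem A.

The simplest earlier proof of Theorem A that I know is Dolinka's [2]. It specialises the Gray–Ruškuc presentation theorem to bands, lists the singular squares of a 20-element band, and simplifies the resulting presentation on 16 generators. This treats $\mathrm{IG}$. Passing to $\mathrm{RIG}$ requires a further comparison theorem, such as [1, Theorem 3.6].

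### What is new

The example used here is Dolinka's: his band turns out to be isomorphic to $Q\times Q^1$ (see §5). The new ingredient is the following product formula, which to my knowledge has not appeared before.

Throughout, $F$ stands for either $\mathrm{IG}$ or $\mathrm{RIG}$. In the second case all semigroups to which $F$ is applied are assumed regular.

**Theorem B.** *If $R$ is a rectangular band and $N$ is a monoid, then*

$$\pi\colon F(R\times N)\longrightarrow F(R)\times F(N),\qquad [a,b]\longmapsto([a],[b]),$$

*is an isomorphism.*

This reduces Theorem A to a calculation with four idempotents. Sections 2–4 contain the whole proof and rely on no outside result. They need no presentation theorem for subgroups, no topology and no list of singular squares, and they treat $\mathrm{IG}$ and $\mathrm{RIG}$ together.

## 2. Proof of the product formula

Two facts are immediate from the presentations. First, $[x]\mapsto x$ defines an *evaluation* homomorphism $F(S)\to S$. Second, a homomorphism $\theta\colon S\to S'$ carries defining relations to defining relations, so it induces a homomorphism $F(S)\to F(S')$ with $[x]\mapsto[\theta(x)]$.

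Applying the second fact to the two projections shows that $\pi$ is a homomorphism.

**Surjectivity.** By repeating letters, write $u\in F(R)$ and $v\in F(N)$ as words of the same length, say $u=[a_1]\cdots[a_n]$ and $v=[b_1]\cdots[b_n]$. Then $(u,v)=\pi([a_1,b_1]\cdots[a_n,b_n])$.

**Injectivity.** Let $a,c\in R$ and let $b\in N$ be idempotent. Since $(ca,b)(a,1)=(ca,b)=(c,1)(ca,b)$, we have the basic relations

$$[a,1][ca,b]=[aca,b]=[a,b],\qquad [ca,b][c,1]=[cac,b]=[c,b].$$

Therefore

$$[a,b][c,1]=[a,1][ca,b][c,1]=[a,1][c,b]. \tag{1}$$

So a second coordinate can slide to the right past a $1$, while the first coordinates stay where they are.

Now let $w=[a_1,b_1]\cdots[a_n,b_n]$ and put $c=a_1\cdots a_n\in R$. Since $a_nc=a_n$, we have $[a_n,b_n][c,1]=[a_n,b_n]$, and hence $w=w\,[c,1]^n$. In this word of length $2n$, use (1) to slide each of $b_n,b_{n-1},\dots,b_1$ in turn $n$ places to the right. The result is

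$$w=\bigl([a_1,1]\cdots[a_n,1]\bigr)\,\bigl([c,b_1]\cdots[c,b_n]\bigr). \tag{2}$$

Write $\pi(w)=(u,v)$. Then $c$ is the evaluation of $u$. The first factor in (2) is the image of $u$ under the homomorphism induced by $a\mapsto(a,1)$. The second factor is the image of $v$ under the homomorphism induced by $b\mapsto(c,b)$. Thus $\pi(w)$ determines $w$. $\qquad\blacksquare$

## 3. The $2\times2$ rectangular band

The next lemma is a special case of classical results [10], and normal forms over rectangular bands are also treated in [6]. We prove it directly.

**Lemma.** *For $S=Q$ and for $S=Q^1$, the monoid $[e]F(S)[e]$ is an infinite cyclic group.*

*Proof.* The sandwich relations of $S$ follow from the basic ones. Indeed, suppose that $xsy=xy$ and $ysx=s$. If $x\in Q$, then $xs=x(ys)x=x$, so $[x][s]=[x]$. If $x=1$, then $sy=y$, so $[s][y]=[y]$.

The basic relations involving $[1]$ say only that it is an adjoined identity. So in every case the monoid in question is $[e]U[e]$, where $U=\mathrm{IG}(Q)$. We now drop the brackets. Then $U$ has generators $e,f,g,h$ and relations

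$$xy=y\ \text{ if $x,y$ share a row},\qquad xy=x\ \text{ if $x,y$ share a column}. \tag{3}$$

*The monoid $eUe$ is a cyclic group.* It contains $p=ege$ and $q=fh=efhe$, and (3) gives

$$pq=egfh=egh=eh=e,\qquad qp=fhge=fge=fe=e.$$

Take a shortest word for an element of $eUe$. By (3), adjacent letters share neither a row nor a column, so the word alternates between $e$ and $g$, or between $f$ and $h$. It evaluates to $e$ in $Q$, so it starts in the top row and ends in the left column. It is therefore $e$, or $(eg)^ne=p^n$, or $(fh)^n=q^n$, with $n\ge1$. Hence $eUe$ is the cyclic group generated by $q$.

*This group is infinite.* Let the generators act on $\mathbb Z$, on the right, as follows:

$$\begin{array}{ll}
e:\ \text{round down to an even integer},\quad & f:\ \text{round up to an odd integer},\\[2pt]
h:\ \text{round up to an even integer}, & g:\ \text{round down to an odd integer}.
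\end{array}$$

These maps are idempotent. Maps in the same row have the same fibres, and maps in the same column have the same image. So they satisfy (3), and $U$ acts on $\mathbb Z$. The element $q=fh$ sends $2k$ to $2k+2$, so it has infinite order. $\qquad\blacksquare$

## 4. Proof of Theorem A

Let $T=F(Q\times Q^1)$ and $z=[e,e]$. By Theorem B and the Lemma,

$$zTz\;\cong\;[e]F(Q)[e]\times[e]F(Q^1)[e]\;\cong\;\mathbb Z\times\mathbb Z .$$

Every subgroup of $T$ containing the idempotent $z$ lies in $zTz$. So $zTz$ is a maximal subgroup of $T$. $\qquad\blacksquare$

## 5. Remarks

These remarks are not used in the proof.

**Dolinka's band.** The band in [2] lies in the free regular band on $a,b,c,d$. It consists of $ab,aba,ba,bab$ and the sixteen elements $u_1vu_2$ with $u_1,u_2\in\{ab,ba\}$ and $v\in\{cd,cdc,dc,dcd\}$. Send each word to the pair obtained by deleting $c,d$ and by deleting $a,b$. This is an isomorphism onto

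$$\{ab,aba,ba,bab\}\times\{cd,cdc,dc,dcd\}^1\cong Q\times Q^1.$$

Theorem B thus describes the whole free idempotent generated semigroup over that band, as well as its maximal subgroups.

**Products of free groups.** In [3], Dolinka realises each finite direct product of free groups of finite ranks $r_1,\dots,r_n$ by a detailed analysis of singular squares in a band $B(r_1,\dots,r_n)$. Splitting off the first pair of coordinates in his definition gives

$$B(r_1,\dots,r_n)\cong B(r_1)\times B(r_2,\dots,r_n)^1,$$

where $B(r)$ is the $2\times(r+1)$ rectangular band. Since $\mathrm{IG}$ commutes with adjoining a new identity, Theorem B reduces the main theorem of [3] to the classical case of a single rectangular band.

**The identity of $N$ is needed.** The band $Q\times Q$ is the $4\times4$ rectangular band, and the maximal subgroups of $\mathrm{IG}(Q\times Q)$ are free of rank $9$ (see [1, §4]). Adding the four elements $(a,1)$ makes identity (1) available, and this collapses the group to $\mathbb Z\times\mathbb Z$.
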